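\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\title[A distribution-free local law]{A distribution-free local law for tridiagonal and tree-like random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{abstract}
We prove a local law for random tridiagonal matrices with independent entries, and more generally for matrices supported on a graph of bounded treewidth, with no assumption on the distribution of the entries. The number of eigenvalues in any interval has variance at most a constant times its mean, has Bernstein tails, and is asymptotically Gaussian whenever its variance diverges. The constant is linear in the width, which is optimal, and no class of graphs of unbounded treewidth satisfies such a law. For tridiagonal matrices with slowly varying coefficients we also locate the mean, assuming two moments. At the noise level of the $\beta$-ensembles, this determines the eigenvalue counting function up to $O(\log n)$.
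\end{abstract}

\maketitle

\section{Introduction}
Consider a lower bidiagonal $n\times n$ matrix $B$ with independent entries, where $B_{jj}$ and $B_{j+1,j}$ have chi distributions with $\beta(n/d-j+1)$ and $\beta(n-j)$ degrees of freedom. Here $\beta>0$ and $0<d\le1$. The tridiagonal matrix
\[M_{\beta,d}=\frac{d}{\beta n}BB^t\]
is the \emph{$\beta$-Laguerre matrix} of I. Dumitriu and A. Edelman \cite{DE}. For a Hermitian matrix, let $N_I$ be the number of eigenvalues in the interval $I$, counted with multiplicity, and let $N(E)=N_{(-\infty,E]}$. For $M_{\beta,d}$, the ratio $N(E)/n$ converges to the Marchenko--Pastur distribution function
\[F_d(E)=\int_{-\infty}^E\frac{\sqrt{(\lambda_+-x)(x-\lambda_-)}}{2\pi dx}\,\mathbf 1_{[\lambda_-,\lambda_+]}(x)\,\mathrm dx,\qquad \lambda_\pm=(1\pm\sqrt d)^2.\]

P. Sosoe and P. Wong \cite{SW} proved a \emph{local law} for this model: $N_I$ has the predicted size on bulk intervals of length $n^{-1+\epsilon}$. To reach this scale, they use the exact distribution of the first components of the eigenvectors. For other tridiagonal matrices with independent entries, their results stop at intermediate scales and require the matrix to be close to a deterministic one. When nothing is known about the entries except independence, the standard tool is the rank inequality \cite{GL}, \cite{BCC}. It bounds the fluctuations of $N_I$ by $\sqrt n$, and so says nothing about intervals containing fewer than $\sqrt n$ eigenvalues.

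Our purpose is to show that independence and the shape of the matrix are enough for a local law on the optimal scale, and to determine the shapes for which this is true.

Let $T$ be a finite tree. To each node $t$ attach a \emph{bag} $\mathcal B_t\subset\{1,\dots,n\}$ with at most $w$ elements, so that the nodes whose bags contain any given index form a nonempty connected set. A \emph{tree model of width $w$} is a matrix
\[H=\sum_{t\in T}X_t,\]
where the $X_t$ are independent random Hermitian $n\times n$ matrices and $X_t$ vanishes outside $\mathcal B_t\times\mathcal B_t$.

A Hermitian tridiagonal matrix with independent entries is a tree model of width $2$, with $T$ a path. So is $BB^t$, by expanding over the columns of $B$. Band matrices of bandwidth less than $w$ with independent entries have width $w$. More generally, say that $H$ is \emph{supported on} a graph if $H_{xy}=0$ whenever $x\ne y$ are not adjacent. By the definition of treewidth, every Hermitian matrix with independent entries supported on a graph of treewidth $w-1$ is a tree model of width $w$. This includes random Schr\"odinger operators on strips and on arbitrary finite trees.

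Our main result follows. Unless stated otherwise, $C$ and $c$ are positive absolute constants.

\begin{theorem}\label{thm:main}
Let $H$ be a tree model of width $w$, let $I\subset\mathbb R$ be any interval, and put $\sigma^2=\Var N_I$. Then:
\begin{enumerate}
\item[(i)] $\sigma^2\le Cw\,\E N_I$.
\item[(ii)] For all $x>0$,
\[\PP\big(|N_I-\E N_I|\ge x\big)\le 2\exp\Big(-\frac{cx^2}{\sigma^2+wx}\Big).\]
\item[(iii)] If $\sigma>0$, the Wasserstein distance $W_1$ between $(N_I-\E N_I)/\sigma$ and a standard Gaussian variable is at most $C(w/\sigma)^{1/2}$.
\end{enumerate}
In particular, for $0<\delta\le1$,
\begin{equation}\label{eq:locallaw}
\PP\big(|N_I-\E N_I|\ge\delta\,\E N_I\big)\le2\exp\big(-c\delta^2\,\E N_I/w\big).
\end{equation}
\end{theorem}

The entries may have atoms, heavy tails and unrelated distributions, and the interval may lie anywhere. For bounded $w$, the bound \eqref{eq:locallaw} is a local law as soon as the expected number of eigenvalues is large. Statements (i)--(iii) are familiar for determinantal processes with Hermitian kernel, where $N_I$ is a sum of independent Bernoulli variables \cite{HKPV}. In that setting, the central limit theorem is due to O. Costin and J. Lebowitz \cite{CL} and A. Soshnikov \cite{Sos}.

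The next result shows that the threshold $\E N_I\gg w$ is sharp, and that treewidth is the parameter which decides the question.

\begin{theorem}\label{thm:converse}
Let $w$ be sufficiently large. In each of the two cases below, there are an open interval $I$ and a real symmetric matrix, with deterministic off-diagonal entries and independent diagonal entries taking at most two values each, such that
\[\PP(N_I=0)\ge\tfrac13,\qquad \PP(N_I\ge K)\ge\tfrac14.\]
\begin{enumerate}
\item[(a)] The matrix has bandwidth less than $w$, and $K=cw$.
\item[(b)] The matrix is supported on any prescribed graph of treewidth at least $w$, and $K=cw^{1/20}$.
\end{enumerate}
\end{theorem}

In both cases $\Var N_I\ge(\E N_I)^2/3\ge K\,\E N_I/12$. Hence \emph{a class of graphs satisfies $\Var N_I\le \mathrm{const}\cdot\E N_I$, for all intervals and all Hermitian matrices with independent entries supported on its members, if and only if it has bounded treewidth.} We do not claim that the exponent $1/20$, or the rate in Theorem \ref{thm:main}(iii), is optimal.

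Theorem \ref{thm:main} does not identify $\E N_I$, which requires some hypothesis on the entries. For this we consider real symmetric tridiagonal matrices $J$ with
\begin{equation}\label{eq:J}
J_{kk}=a_k+\xi_k+\zeta_{k-1},\qquad J_{k,k+1}=b_k+\eta_k .
\end{equation}
Here $a_k,b_k$ are deterministic, $\zeta_0=0$, and the triples $(\xi_k,\zeta_k,\eta_k)$ are independent and square integrable. For $k<n$ put
\[v_k=\E(\xi_k^2+\zeta_k^2+\eta_k^2),\qquad
\delta_k=|a_{k+1}-a_k|+|b_{k+1}-b_k|+|\E\xi_k|+|\E\zeta_k|+|\E\eta_k|.\]
Given $E\in\mathbb R$, define
\[\Delta_k=\big|(a_k-E)^2-4b_k^2\big|,\qquad \varrho_k=|a_k-E|+2|b_k|,\qquad
\varepsilon_k=\min\Big(1,\frac{v_k+\varrho_k\delta_k}{\Delta_k}\Big),\]
with $\varepsilon_k=1$ if $k=n$ or $\Delta_k=0$. Let $\nu_k(E)$ be the distribution function of the arcsine law on $[a_k-2|b_k|,a_k+2|b_k|]$, and set
\[\mathcal N(E)=\sum_{k=1}^n\nu_k(E),\qquad \mathcal M(E)=\sum_{k=1}^n\varepsilon_k.\]

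\begin{theorem}\label{thm:weyl}
For every matrix of the form \eqref{eq:J}, every $E\in\mathbb R$ and every $x>0$,
\[|\E N(E)-\mathcal N(E)|+\Var N(E)\le C\mathcal M(E),\]
\[\PP\big(|N(E)-\mathcal N(E)|\ge C\mathcal M(E)+x\big)\le2e^{-cx}.\]
\end{theorem}

For example, suppose $a_k=a(k/n)$ and $b_k=b(k/n)$ with $a,b\in C^1[0,1]$, and that the noise is centered with $v_k=O(1/n)$. If the function $(a-E)^2-4b^2$ has only simple zeros, then $\mathcal M(E)=O(\log n)$. Thus two moments of the entries give an error $O(\log n)$ with exponential tails. For the model we began with, we obtain:

\begin{corollary}\label{cor:laguerre}
Fix $0<d\le1$. There is a constant $C_d$ such that for all $\beta>0$, $n\ge2$ and $x>0$, the matrix $M_{\beta,d}$ satisfies
\[\PP\Big(\sup_{E\in\mathbb R}|N(E)-nF_d(E)|\ge C_d(1+\beta^{-1})\log n+x\Big)\le2e^{-cx}.\]
\end{corollary}

Theorem \ref{thm:main} is obtained by combining Lemma \ref{lem:additive} with Theorem \ref{thm:abstract} in Section \ref{sec:block}. The only spectral input is interlacing: cutting one edge of $T$ changes $N_I$ by at most $w$. The usual martingale argument pays this price at each of the $n$ rows. We cut $T$ instead into blocks whose sizes are adapted to the unknown distribution, so that each block contributes a variance of order $w^2$. The main point is that the count in such a block has exponential tails, however many rows it contains (Proposition \ref{prop:tails}). It follows that the number of blocks is controlled by $\sigma^2/w^2$, and also by $\E N_I/w$. Theorem \ref{thm:weyl} and Corollary \ref{cor:laguerre} are proved in Section \ref{sec:weyl}, and Theorem \ref{thm:converse} in Section \ref{sec:converse}. Section \ref{sec:extensions} contains further applications.

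We close the introduction with a discussion of earlier work. For general tridiagonal matrices with independent entries, I. Popescu \cite{Pop} and K.D. Trinh \cite{Tri} study fluctuations on the global scale. The limit of $\mathcal N/n$ is the zero distribution of A. Kuijlaars and W. Van Assche \cite{KVA}. Finer results are known for particular models. R. Killip \cite{Kil} proves Gaussian fluctuations of counts in circular and Jacobi $\beta$-ensembles. B. Valk\'o and B. Vir\'ag \cite{VV} find the bulk limit of the Hermite model and of a related family. F. Augeri, R. Butez and O. Zeitouni \cite{ABZ} prove a central limit theorem for characteristic polynomials of Jacobi matrices close to the Hermite model. As in these last two papers, we diagonalize the mean transfer matrix in Section \ref{sec:weyl}.

For log-gases at fixed $\beta$, rigidity of order $\log n$ is due to P. Bourgade, K. Mody and M. Pain \cite{BMP}, and this order is attained \cite{BLZ}. Local laws for $\beta\to0$ appear in \cite{DLP}. Corollary \ref{cor:laguerre} is therefore mainly an illustration; its proof uses only moments of the entries. For random Schr\"odinger operators, concentration and central limit theorems on short scales are known under localization and regularity of the potential \cite{GK}, \cite{Gri}. Poisson statistics for the one-dimensional Bernoulli model are treated in \cite{Han}.

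Almost additivity of eigenvalue counts is classical in the theory of the integrated density of states; see \cite{KSSV} for a recent quantitative use. When $T$ is a path it is the defining property of a quasimorphism, and M. Bj\"orklund and T. Hartnick \cite{BH} prove a central limit theorem for these along i.i.d. random walks. Our tail estimates adapt to trees the inequalities of Ottaviani and Hoffmann-J{\o}rgensen \cite[Chapter 6]{LT} and the idea of disjoint occurrence \cite{Rei}. Theorem \ref{thm:main} appears to be new even for tridiagonal matrices.

\section{Tree models and almost additivity}\label{sec:models}
Choose a root of $T$. A node with more than two children can be replaced by a path of copies with the same bag, all but one of which carry the summand $0$. We therefore assume that each node has at most two children.

A \emph{subtree} is a nonempty connected set of nodes. We write $T_v$ for the subtree consisting of $v$ and its descendants. For a subtree $S$, let $\partial S$ be the number of edges with exactly one endpoint in $S$. We call $S$ \emph{simple} if $\partial S\le3$.

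\subsection{Almost additive families}
A family of real random variables $F(S)$, indexed by the subtrees, is \emph{almost additive} if $F(S)$ is a function of $(X_t)_{t\in S}$, if $|F(\{t\})|\le1$ for every node $t$, and if
\begin{equation}\label{eq:aa}
|F(S)-F(S')-F(S'')|\le1
\end{equation}
whenever deleting an edge splits $S$ into $S'$ and $S''$. We set $F(\emptyset)=0$.

Let $H_S$ be the principal submatrix of $H$ on those indices which occur only in bags of $S$. Thus $H_T=H$.

\begin{lemma}\label{lem:additive}
The family $F(S)=N_I(H_S)/w$ is nonnegative and almost additive.
\end{lemma}
\begin{proof}
The matrix $H_S$ depends only on $(X_t)_{t\in S}$, and $H_{\{t\}}$ has size at most $w$. Suppose the edge $\{t,t'\}$ splits $S$ into $S'$ and $S''$. An index of $H_S$ which belongs to neither $H_{S'}$ nor $H_{S''}$ occurs on both sides of the edge, so it lies in $\mathcal B_t\cap\mathcal B_{t'}$. An index of $H_{S'}$ and an index of $H_{S''}$ have no bag in common. Hence $H_{S'}\oplus H_{S''}$ is obtained from $H_S$ by deleting at most $w$ rows and the corresponding columns. By Cauchy interlacing, each deletion changes $N_I$ by at most one.
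\end{proof}

For an almost additive family, write
\[\bar F(S)=F(S)-\E F(S),\qquad \sigma(S)=(\Var F(S))^{1/2}.\]
The family $\bar F/2$ is again almost additive. If $S$ is partitioned into subtrees $S_0,\dots,S_k$, then iterating \eqref{eq:aa} gives
\begin{equation}\label{eq:parts}
\Big|F(S)-\sum_{i=0}^kF(S_i)\Big|\le k.
\end{equation}
The variables $F(S_i)$ are independent. In particular, $\sigma(S)\le\sigma(S')+\sigma(S'')+1$ in the situation of \eqref{eq:aa}. Also, if $U\subset S$ is a subtree and $r$ edges of $S$ leave $U$, then $S\setminus U$ has $r$ components, so
\begin{equation}\label{eq:mono}
\sigma(U)\le\sigma(S)+r,\qquad\text{and}\qquad F(U)\le F(S)+r\quad\text{if the family is nonnegative.}
\end{equation}

\subsection{Partitions of the tree}
The following deterministic lemma will be applied to $g=\sigma$ and, for each realization, to $g=|F|$.

\begin{lemma}\label{lem:greedy}
Let $h>0$. Let $g$ be a function on subtrees with $g(\{t\})\le1$, and with $g(S)\le g(S')+g(S'')+1$ whenever an edge splits $S$ into $S'$ and $S''$. Then $T$ has a partition into subtrees $S_0,\dots,S_k$ such that:
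\begin{enumerate}
\item[(a)] $g(S_i)\le2h+3$ for all $i$, and $g(S_i)\ge h$ for $i\ge1$.
\item[(b)] At least $k/2$ of the subtrees $S_1,\dots,S_k$ are simple.
\item[(c)] By subdividing only the parts which are not simple, one obtains a partition into at most $7k+1$ simple subtrees.
\end{enumerate}
\end{lemma}
\begin{proof}
Proceed from the leaves to the root. The cluster of a node consists of the node itself, together with the clusters of those of its children whose cluster has $g<h$. Every cluster has $g\le1+2(h+1)$. Let $S_0$ be the cluster of the root, and let $S_1,\dots,S_k$ be the other clusters with $g\ge h$. This gives (a). Since $\sum_i\partial S_i=2k$, at most $k/2$ parts have $\partial S_i\ge4$, which gives (b).

For (c), let $S_i$ be a part which is not simple. The smallest connected set of edges containing all edges that leave $S_i$ is a tree with $\partial S_i$ leaves. It has $\partial S_i-2$ branch points, all of degree three. Cut every edge at these branch points. Each resulting piece of $S_i$ is either a single branch point, or contains no branch point and is left by at most two edges. In total we make at most $3\sum_i\partial S_i=6k$ new cuts.
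\end{proof}

\section{Block argument}\label{sec:block}
In this section we prove the following statement, which contains no reference to matrices.

\begin{theorem}\label{thm:abstract}
Let $F$ be almost additive, and put $\sigma=\sigma(T)$.
\begin{enumerate}
\item[(i)] If the family is nonnegative, then $\sigma^2\le C\,\E F(T)$.
\item[(ii)] $\PP(|\bar F(T)|\ge x)\le2\exp(-cx^2/(\sigma^2+x))$ for all $x>0$.
\item[(iii)] If $\sigma>0$, the $W_1$ distance from $\bar F(T)/\sigma$ to a standard Gaussian variable is at most $C\sigma^{-1/2}$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:additive}, this implies Theorem \ref{thm:main}. We need two preliminary facts. The first says that the errors made by cutting into simple subtrees add up like independent variables.

\begin{lemma}\label{lem:remainder}
Let $U_1,\dots,U_K$ be a partition of $T$ into simple subtrees, and put
\[R=\bar F(T)-\sum_{i=1}^K\bar F(U_i).\]
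Then $\E R^2\le9K$, and $\E e^{sR}\le e^{9Ks^2/2}$ for all real $s$.
\end{lemma}
\begin{proof}
By \eqref{eq:parts}, $F(T)-F(U_i)$ is within $3$ of the sum of $F$ over the components of $T\setminus U_i$. That sum does not depend on $(X_t)_{t\in U_i}$. Changing these variables therefore changes $R$ by at most $6$. Since $\E R=0$, both bounds follow from the bounded differences inequality \cite{McD}, applied to the $K$ independent groups of variables.
\end{proof}

The second fact rests on a simple observation. Suppose that for each node $v$ we are given an event $\mathcal E_v$ determined by $(X_t)_{t\in T_v}$. Call $v$ \emph{first} if $\mathcal E_v$ occurs and $\mathcal E_u$ fails for all proper descendants $u$ of $v$. For distinct nodes, the events of being first are mutually exclusive if one node descends from the other, and independent otherwise. Hence the number $Y$ of first nodes satisfies
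\begin{equation}\label{eq:second}
\E Y^2\le\E Y+(\E Y)^2.
\end{equation}
Moreover, $Y\ge1$ exactly when some $\mathcal E_v$ occurs.

\begin{lemma}\label{lem:disjoint}
Suppose each subtree $S$ is declared \emph{marked} or not, according to a rule depending only on $S$ and $(X_t)_{t\in S}$. Let $Z$ be the largest number of pairwise disjoint marked subtrees. If $p=\PP(Z\ge1)<1$, then
\[\PP(Z\ge j)\le\Big(\frac p{1-p}\Big)^j,\qquad j\ge1.\]
\end{lemma}
\begin{proof}
For a set $V$ of nodes, let $Z(V)$ be the largest number of disjoint marked subtrees contained in $V$. Let $\mathcal E_v$ be the event that $V\cap T_v$ contains a marked subtree. By \eqref{eq:second} and the Cauchy--Schwarz inequality,
\[p\ge\PP(Y\ge1)\ge\frac{\E Y}{1+\E Y},\]
so $\E Y\le p/(1-p)$.

If $Z(V)\ge j$, some node $v$ is first. A marked subtree of $V$ which meets $T_v$ must contain $v$, since otherwise it would lie in $T_u$ for a child $u$ of $v$. Thus $Z(V\setminus T_v)\ge j-1$. This event is independent of the event that $v$ is first. Summing over $v$,
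\[\PP(Z(V)\ge j)\le\frac p{1-p}\max_v\PP\big(Z(V\setminus T_v)\ge j-1\big).\]
The claim follows by induction on $j$, simultaneously for all $V$.
\end{proof}

Theorem \ref{thm:abstract} is a consequence of two propositions. The first turns a bound which holds with fixed probability into an exponential tail.

\begin{proposition}\label{prop:tails}
Let $G$ be almost additive and $h\ge1$. Suppose that $\PP(|G(S)|>h)\le1/16$ for every subtree with $\partial S\le1$. Then
\[\PP\big(|G(T)|>Chj\big)\le2^{-j},\qquad j\ge1.\]
\end{proposition}

We will also apply this with a subtree in place of $T$. In that case $\partial$ is computed within the subtree.

\begin{proposition}\label{prop:blocks}
There is an absolute constant $h_0\ge1$ such that the following holds for $h\ge h_0$. Let $S_0,\dots,S_k$ be the partition of Lemma \ref{lem:greedy} for the function $g(S)=\sigma(S)$, and let $U_1,\dots,U_K$, with $K\le7k+1$, be its refinement into simple subtrees. Then $k\le4\sigma(T)^2/h^2$, and
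\[\PP\big(|\bar F(U_i)|>Chj\big)\le2^{-j}\qquad\text{for all $i$ and all $j\ge1$.}\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Write $\bar F(T)=\Sigma+R$, where $\Sigma=\sum_i\bar F(U_i)$ is a sum of independent centered variables, and the $U_i$ come from Proposition \ref{prop:blocks}. We choose $h$ differently for each statement.

For (ii), take $h=h_0$, so that $K\le C(1+\sigma^2)$. The tail bound on the summands gives $\E e^{s\Sigma}\le e^{CKs^2}$ for $|s|\le c$. By Lemma \ref{lem:remainder} and the Cauchy--Schwarz inequality,
\[\E e^{s\bar F(T)}\le e^{C(1+\sigma^2)s^2},\qquad |s|\le c.\]
Markov's inequality gives (ii) for $x\ge1$. For $x<1$, the right side of (ii) is at least $1$ if $c\le\log2$.

For (iii), we may assume that $\sigma$ is large, since the distance is at most $2$. Take $h=\sqrt\sigma$. Then $K\le C\sigma$ and $\|R\|_2\le C\sqrt\sigma$, so the standard deviation $s$ of $\Sigma$ satisfies $|s-\sigma|\le C\sqrt\sigma$. By the $L^1$ Berry--Esseen theorem \cite{Gol}, the $W_1$ distance from $\Sigma$ to a centered Gaussian variable of variance $s^2$ is at most
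\[s^{-2}\sum_i\E|\bar F(U_i)|^3\le CKh^3/\sigma^2\le C\sqrt\sigma.\]
Adding the three errors and dividing by $\sigma$ proves (iii).

For (i), put $m(S)=\E F(S)$. If $U\subset S$ is left by at most one edge of $S$, then $m(U)\le m(S)+1$ by \eqref{eq:mono}. By Markov's inequality, Proposition \ref{prop:tails} applies on $S$ with $h=16(m(S)+1)$. Hence
\[\sigma(S)\le C_1(m(S)+1)\]
for every subtree $S$, with $C_1$ absolute. Now take $h=\max(h_0,3C_1)$ in Proposition \ref{prop:blocks}. The parts $S_1,\dots,S_k$ have $\sigma(S_i)\ge h$, and so $m(S_i)\ge2$. By \eqref{eq:parts}, $m(T)\ge2k-k=k$. Therefore
\[\sigma^2\le2\,\E\Sigma^2+2\,\E R^2\le CK\le C(1+m(T)).\]
This proves (i) when $m(T)\ge1/3$.

Suppose $m=m(T)<1/3$. Mark the simple subtrees with $F(S)\ge4$. If one exists, then $F(T)\ge1$ by \eqref{eq:mono}, so $p\le m$ in Lemma \ref{lem:disjoint}. Apply Lemma \ref{lem:greedy} to each realization, with $g=F$ and $h=4$. Part (b) gives $k\le2Z$, and then \eqref{eq:parts} gives $F(T)\le12(2Z+1)$. Thus
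\begin{equation}\label{eq:minami}
\PP\big(F(T)\ge24j\big)\le(3m/2)^j,\qquad j\ge1.
\end{equation}
It follows that
\[\E F(T)^2\le24m+C\sum_{j\ge1}(j+1)^2(3m/2)^j\le Cm.\qedhere\]
\end{proof}

We turn to the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:tails}]
Let $\mathcal E_v=\{|G(T_v)|>2h+1\}$, and let $\mu=\E Y$ be the expected number of first nodes. If $v$ is first and $|G(T\setminus T_v)|\le h$, then $|G(T)|>h$. The two conditions are independent, and the second has probability at least $15/16$. Summing over $v$ and using \eqref{eq:second},
\[\frac{15}{16}\,\mu\le\E\big[Y\mathbf 1_{\{|G(T)|>h\}}\big]\le\frac14\sqrt{\mu+\mu^2}.\]
Hence $\mu\le16/209<1/3$. With probability at least $2/3$, we thus have $|G(T_v)|\le2h+1$ for all $v$.

A simple subtree $S$ is obtained from some $T_v$ by removing at most three subtrees of the form $T_u$. On the event just described, \eqref{eq:parts} gives $|G(S)|\le8h+7$ for every simple $S$. Mark the simple subtrees with $|G(S)|\ge h'$, where $h'=8h+8$. Then $p\le1/3$ in Lemma \ref{lem:disjoint}, so $\PP(Z\ge j)\le2^{-j}$.

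Finally, apply Lemma \ref{lem:greedy} to each realization, with $g=|G|$ and threshold $h'$. Part (b) gives $k\le2Z$. By part (a) and \eqref{eq:parts},
\[|G(T)|\le(2Z+1)(2h'+4)\le Ch(Z+1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
At least $k/2$ of the $U_i$ are unchanged parts $S_l$ with $\sigma(S_l)\ge h$. By independence and Lemma \ref{lem:remainder},
\[\sigma(T)\ge h\sqrt{k/2}-3\sqrt{7k+1}.\]
For $k\ge1$ and $h_0$ large, the right side is at least $h\sqrt k/2$. This is the bound on $k$.

By \eqref{eq:mono}, $\sigma(U_i)\le2h+6$. For the same reason, each subtree of $U_i$ left by at most one edge of $U_i$ has standard deviation at most $2h+7$. By Chebyshev's inequality, Proposition \ref{prop:tails} applies to $\bar F/2$ on $U_i$ with threshold $2(2h+7)$.
\end{proof}

\section{Convergence for slowly varying coefficients}\label{sec:weyl}
The matrix \eqref{eq:J} is a tree model of width $2$ on the path $T=\{1,\dots,n\}$. Node $k<n$ has bag $\{k,k+1\}$ and summand
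\[X_k=\begin{pmatrix}a_k+\xi_k&b_k+\eta_k\\ b_k+\eta_k&\zeta_k\end{pmatrix},\]
and node $n$ has bag $\{n\}$ and summand $a_n+\xi_n$. Fix $E$, and write $\nu_k=\nu_k(E)$. By Lemma \ref{lem:additive}, the family
\[G(S)=\frac12\Big(N_{(-\infty,E]}(J_S)-\sum_{k\in S}\nu_k\Big)\]
is almost additive. The bound for single nodes holds because $J_{\{k\}}$ has size at most one. In view of Proposition \ref{prop:tails}, we need only an estimate which holds with fixed probability on each block.

\subsection{The estimate on one block}
\begin{proposition}\label{prop:oneblock}
There is an absolute constant $\theta\in(0,1)$ such that $\PP(|G(S)|>2)\le1/16$ for every interval $S$ with $\sum_{k\in S}\varepsilon_k\le\theta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Partition the path into $K\le C\mathcal M(E)$ intervals $U_i$, each of which is a single node or satisfies $\sum_{k\in U_i}\varepsilon_k\le\theta$. Proposition \ref{prop:oneblock} applies to every subinterval of an interval of the second kind. Proposition \ref{prop:tails} then gives $\E G(U_i)^2\le C$ for all $i$. By \eqref{eq:parts}, $|\E G(T)|\le CK$. All intervals are simple, so Lemma \ref{lem:remainder} gives $\Var G(T)\le CK$. The tail bound now follows from Theorem \ref{thm:main}(ii).
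\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oneblock}]
Let $S=[i,j]$ and $\alpha_k=a_k-E$. For $k\in S$ we have $\varepsilon_k<1$. In particular $j<n$ and $\Delta_k>0$. Since $\Delta_k\le\varrho_k^2$,
\[v_k\le\varepsilon_k\Delta_k,\qquad \varrho_k\delta_k\le\varepsilon_k\Delta_k,\qquad\delta_k\le\varepsilon_k\sqrt{\Delta_k}.\]
The discriminant $\alpha_k^2-4b_k^2$ changes by $O(\varepsilon_k\Delta_k)$ from $k$ to $k+1$. For small $\theta$, its sign is therefore constant on $[i,j+1]$. If it is positive, then $|\alpha_k|\ge\varrho_k/2$, and the sign of $\alpha_k$ is constant as well.

Let $u_k$ and $u_k'$ be the roots of $u^2-\alpha_ku+b_k^2=0$. We choose $\Im u_k<0$ if they are not real, and $|u_k|>|u_k'|$ if they are. Take arguments of nonzero points of the closed lower half-plane in $[-\pi,0]$. Then
\[\arg u_k=-\pi\nu_k,\qquad|u_k-u_k'|=\sqrt{\Delta_k},\qquad \varrho_k/4\le|u_k|\le\varrho_k,\]
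and $\omega_k=u_k'/u_k$ has modulus at most $1$. Both roots change by $O(\varepsilon_k\sqrt{\Delta_k})$ from $k$ to $k+1$.

\emph{The recursion.} Let $\tilde J$ be the principal submatrix of $J-E$ on $[i,j]$, with its first diagonal entry replaced by $u_i+\xi_i$. Let $D_k$ be its principal minor on $[i,k]$, with $D_{i-1}=1$. The vectors $\Psi_k=(D_k-\xi_kD_{k-1},\,D_{k-1})^t$ satisfy $\Psi_i=(u_i,1)^t$ and
\[\Psi_{k+1}=A_k\Psi_k,\qquad
A_k=\begin{pmatrix}\alpha_{k+1}+\zeta_k&(\alpha_{k+1}+\zeta_k)\xi_k-(b_k+\eta_k)^2\\1&\xi_k\end{pmatrix}.\]
We use this relation to define $\Psi_{j+1}$, whose second component is $D_j$. Put
\[A_k^0=\begin{pmatrix}\alpha_k&-b_k^2\\1&0\end{pmatrix},\qquad
P_k=\begin{pmatrix}u_k&u_k'\\1&1\end{pmatrix},\qquad
P_k^{-1}=\frac1{u_k-u_k'}\begin{pmatrix}1&-u_k'\\-1&u_k\end{pmatrix}.\]
Then $u_k^{-1}P_k^{-1}A_k^0P_k=\operatorname{diag}(1,\omega_k)$, and $P_{k+1}^{-1}P_k=\mathrm{Id}+O(\varepsilon_k)$.

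Let $x_k=(\xi_k,\zeta_k,\eta_k)$. The matrix $u_k^{-1}P_k^{-1}(A_k-A_k^0)P_k$ is the sum of a linear function of $x_k$, with deterministic coefficients $O(\Delta_k^{-1/2})$, and a term $O(\delta_k/\sqrt{\Delta_k}+|x_k|^2/\Delta_k)$. The mean of the linear part is $O(\varepsilon_k)$. Consequently, the vectors
\[Y_k=(u_i\cdots u_{k-1})^{-1}P_k^{-1}\Psi_k\]
satisfy $Y_i=(1,0)^t$ and
\[Y_{k+1}=\big(\operatorname{diag}(1,\omega_k)+\mathcal L_k+\mathcal R_k\big)Y_k.\]
Here $\mathcal L_k$ and $\mathcal R_k$ are functions of $x_k$, with
\[\E\mathcal L_k=0,\qquad\E\|\mathcal L_k\|^2+\E\|\mathcal R_k\|\le C\varepsilon_k.\]

\emph{Stability.} Iterating the recursion gives
\[Y_k-Y_i=\sum_{l=i}^{k-1}\operatorname{diag}(1,\omega_{l+1}\cdots\omega_{k-1})(\mathcal L_l+\mathcal R_l)Y_l.\]
Let $\tau$ be the first $k\le j+1$ with $\|Y_k-Y_i\|_1>1/4$, and $\tau=\infty$ if there is none. For $k\le\tau$ we may insert $\mathbf 1_{\{l<\tau\}}$ in the sum. The terms containing $\mathcal R_l$ then have total expected norm at most $C\theta$.

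The terms $\mathcal L_lY_l\mathbf 1_{\{l<\tau\}}$ are martingale differences with total variance at most $C\theta$. Write $\omega_l=|\omega_l|e^{\sqrt{-1}\,\phi_l}$, and absorb the deterministic factor $e^{-\sqrt{-1}(\phi_i+\dots+\phi_l)}$ into the second component of the $l$th difference. The remaining weights $|\omega_{l+1}\cdots\omega_{k-1}|$ lie in $[0,1]$ and are nondecreasing in $l$. By summation by parts and Doob's inequality, the maximum over $k$ of the contribution of these terms has expectation at most $C\sqrt\theta$. Thus $\PP(\tau<\infty)\le C\sqrt\theta\le1/16$ for small $\theta$.

\emph{Counting eigenvalues.} Suppose $\tau=\infty$. The number $z_k=D_k/(u_i\cdots u_k)$ is the sum of the two components of $Y_{k+1}$, so $|z_k-1|\le1/4$ for $i-1\le k\le j$. The pivots
\[d_k=D_k/D_{k-1}=u_kz_k/z_{k-1}\]
are nonzero. They lie in the closed lower half-plane, because $d_i$ does and $d_{k+1}=J_{k+1,k+1}-E-J_{k,k+1}^2/d_k$. The principal arguments of the $z_k$ are less than $\pi/6$ in absolute value. Hence $\arg d_k=\arg u_k+\arg z_k-\arg z_{k-1}$, with no multiple of $2\pi$, and
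\begin{equation}\label{eq:argsum}
\sum_{k=i}^j\arg d_k=-\pi\sum_{k=i}^j\nu_k+\arg z_j.
\end{equation}

Write $\tilde J=J'-\sqrt{-1}\,\kappa\,e_ie_i^t$, with $\kappa\ge0$ and $J'$ real symmetric with eigenvalues $\mu_l$. For $\Im z>0$, the pivots $d_k(z)$ of $\tilde J-z$ lie in the lower half-plane, and
\[\sum_k\arg d_k(z)=\sum_l\arg(\mu_l-z)+\arg\Big(1-\sqrt{-1}\,\kappa\,(J'-z)^{-1}_{ii}\Big).\]
The last term is taken in $(-\pi/2,\pi/2)$, which is possible because its argument has positive real part. The identity holds because both sides are continuous branches of $\arg\det(\tilde J-z)$ which vanish as $\Re z\to-\infty$.

Since $\tilde J$ is invertible, at most one $\mu_l$ is zero. Letting $z\to0$ along the imaginary axis and using \eqref{eq:argsum}, we find that $\#\{l:\mu_l\le0\}$ is within $2$ of $\sum_{k\in S}\nu_k$. The matrices $J'$ and $J_S-E$ coincide after deleting at most one row and column from each. Therefore $|2G(S)|\le4$.
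\end{proof}

\subsection{The Laguerre matrices}
\begin{proof}[Proof of Corollary \ref{cor:laguerre}]
Constants may now depend on $d$. Put $\gamma=1+\beta^{-1}$. We may assume $\gamma\le n$, since otherwise the statement is trivial. A chi variable $\chi_r$ satisfies
\begin{equation}\label{eq:chi}
\E(\chi_r-\sqrt r)^2\le\frac{\E(\chi_r^2-r)^2}{r}=2,\qquad
0\le\sqrt r-\E\chi_r=\frac{\E(\chi_r-\sqrt r)^2}{2\sqrt r}\le\frac1{\sqrt r}.
\end{equation}
Let $x_k$ and $y_k$ denote the entries $B_{kk}$ and $B_{k+1,k}$ multiplied by $\sqrt{d/(\beta n)}$.

First let $d<1$ and $E\in[\lambda_-,\lambda_+]$. Put $t=k/n$, $p_k=1-dt$ and $q_k=d(1-t)$. Apart from its first diagonal entry, which affects $N(E)$ by at most one, $M_{\beta,d}$ has the form \eqref{eq:J} with
\[a_k=p_k+q_k,\quad b_k=\sqrt{p_kq_k},\quad\xi_k=x_k^2-p_k,\quad\zeta_k=y_k^2-q_{k+1},\quad\eta_k=x_ky_k-b_k.\]
By \eqref{eq:chi}, $v_k\le C\gamma/n$ and $\delta_k\le C\gamma/(n\sqrt{q_k})$ for $k<n$. Since $a_k^2-4b_k^2=(1-d)^2$, we have
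\[4b_k^2-(a_k-E)^2=4dE\,(t_E-t),\qquad t_E=\frac{(\lambda_+-E)(E-\lambda_-)}{4dE}\in[0,1].\]
Using $\varrho_k\le\sqrt{\Delta_k}+4b_k$ and $b_k\le\sqrt{q_k}$, we obtain
\begin{equation}\label{eq:cost}
\varepsilon_k\le\min\Big(1,\ \frac{C\gamma}n\Big(\frac1{\Delta_k}+\frac1{q_k}\Big)\Big),
\qquad\text{so}\qquad \mathcal M(E)\le C\gamma\log n.
\end{equation}

As a function of $t$, the term $\nu_k(E)$ has a bounded number of intervals of monotonicity. Thus $\mathcal N(E)$ is within $O(1)$ of $n$ times its integral over $t\in[0,1]$. This integral vanishes at $E=\lambda_-$, and its derivative in $E$ is
\[\frac1\pi\int_0^{t_E}\frac{\mathrm dt}{\sqrt{4dE(t_E-t)}}=\frac{\sqrt{(\lambda_+-E)(E-\lambda_-)}}{2\pi dE}.\]
Hence $\mathcal N(E)=nF_d(E)+O(1)$.

For $d=1$, use instead the $2n\times2n$ tridiagonal matrix with zero diagonal and off-diagonal entries $x_1,y_1,x_2,\dots,x_n$. Its eigenvalues are $\pm\sqrt\lambda$, where $\lambda$ runs over the eigenvalues of $M_{\beta,1}$. Take $a_k=0$ and $b_k=\sqrt{q_k}$, with $q_k=1-k/(2n)$. The same bounds on $v_k$ and $\delta_k$ hold, and $\Delta_k=|E^2-4q_k|$. So \eqref{eq:cost} holds for all $E\in[-2,2]$. Up to $O(1)$, the sum $\mathcal N(E)$ is $2n$ times the distribution function of the semicircle law, whose image under squaring is the Marchenko--Pastur law with $d=1$.

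In both cases, apply Theorem \ref{thm:weyl} at the $n+1$ quantiles of $F_d$ of order $l/n$, including $\lambda_\pm$. A union bound and the monotonicity of $N$ complete the proof.
\end{proof}

\section{Failure for large width}\label{sec:converse}
Our examples use the familiar fact that an imbalance between unknowns and equations produces zero modes. Let $D$ be a nonnegative diagonal matrix, and let $A$ be a real matrix with linearly independent columns. Put
\[H=\begin{pmatrix}D&A\\A^t&0\end{pmatrix}.\]
If $Du+Av=0$ and $A^tu=0$, then $u^tDu=0$. Hence $Du=0$, and then $v=0$. Therefore
\begin{equation}\label{eq:kernel}
\dim\ker H=\dim\{u:\ Du=0,\ A^tu=0\}.
\end{equation}
Each random matrix below has finitely many realizations. For a small enough open interval $I$ around $0$, we thus have $N_I=\dim\ker H$.

\begin{proof}[Proof of Theorem \ref{thm:converse}(a)]
Let $k$ be large and $m=k^2$. Let $A$ be a $2m\times m$ matrix with $A_{il}=0$ for $|i-2l|>20k$, and with algebraically independent entries otherwise. Any square submatrix of $A$ whose nonzero entries contain a perfect matching is invertible. Matching column $l$ to row $2l$ shows that the columns of $A$ are independent.

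Let the $D_{ii}$ be independent and uniform on $\{0,1\}$. Order the indices of $H$ by placing row $i$ of $A$ at position $i$, and column $l$ at position $2l+\frac12$. Then $H$ has bandwidth at most $Ck$, so we can take $k$ of order $w$.

Let $V=\{i:D_{ii}=0\}$. By \eqref{eq:kernel}, $N_I$ equals $|V|$ minus the rank of the rows of $A$ indexed by $V$. In particular $N_I\ge|V|-m$. By the central limit theorem, this is at least $k/4$ with probability at least $1/4$.

On the other hand, Kolmogorov's inequality shows that with probability at least $\frac12-\frac1{200}$,
\[|V|\le m\qquad\text{and}\qquad\big|\,|V\cap[1,i]|-i/2\,\big|\le10k\quad\text{for all }i.\]
On this event, the $l$th element of $V$ can be matched to column $l$ for every $l\le|V|$. The rows indexed by $V$ are then independent, and $N_I=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(b)]
We first give a planar example. Take unknowns $u_{i,j}$, for $0\le j<m$ and $1\le i\le2m-j$. Let $A^tu=0$ be the system
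\[u_{i+1,j}-u_{i,j}-u_{i,j+1}=0,\qquad 0\le j<m,\quad1\le i<2m-j,\]
where the last term is omitted for $j=m-1$. The system says that $u_{\cdot,j}$ is the $j$th difference of $u_{\cdot,0}$, and that the $m$th difference vanishes. Its solutions correspond to the polynomials of degree less than $m$ in $i$. There are exactly $m$ more unknowns than equations, so the columns of $A$ are independent.

Let the entries of $D$ at the $2m$ unknowns $u_{i,0}$ be independent and uniform on $\{0,1\}$, and let its other entries be zero. Let $L$ be the number of entries equal to $1$. By \eqref{eq:kernel}, the kernel of $H$ corresponds to the polynomials vanishing at $L$ given points, so
\[\dim\ker H=(m-L)_+.\]
This is zero with probability at least $1/2$. For large $m$, it is at least $\sqrt m/4$ with probability at least $1/4$.

Place the unknown $u_{i,j}$ at $(2i+j,j)\in\mathbb Z^2$, and the equation with label $(i,j)$ at $(2i+j+1,j)$. This shows that $H$ is supported on a subgraph $\Gamma_m$ of the $4m\times4m$ grid, of maximal degree three.

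By the excluded grid theorem of N. Robertson and P. Seymour, in the form proved by J. Chuzhoy and Z. Tan \cite{CT}, every graph of treewidth at least $Cr^9(\log r)^C$ has the $r\times r$ grid as a minor. A graph which has a minor of maximal degree three contains a subdivision of that minor \cite[Section 1.7]{Die}. The prescribed graph therefore contains a subdivision of $\Gamma_m$, with $m\ge cw^{1/10}$.

It remains to transfer the example to this subdivision. Suppose an edge $xy$ has been replaced by a path with $l\ge1$ inner vertices. On these vertices put the tridiagonal matrix $P$ with diagonal entries $3$ and off-diagonal entries $1$. It is invertible, and $(P^{-1})_{1l}\ne0$. Join $x$ to the first inner vertex with entry $1$, and $y$ to the last with entry $-H_{xy}/(P^{-1})_{1l}$. Eliminating the inner vertices by Schur's complement restores the entry $H_{xy}$. It also adds deterministic constants to the diagonal at $x$ and $y$, which we cancel in advance.

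Do this for every subdivided edge. Give the unused vertices diagonal entry $1$, and the unused edges entry $0$. The resulting matrix has the same nullity as $H$ in every realization.
\end{proof}

\section{Some extensions}\label{sec:extensions}
Theorem \ref{thm:abstract} applies to other spectral statistics. Let $f$ be a real function with $\sup|f|\le1$ and total variation at most $1$. By interlacing, deleting a row and the corresponding column changes $\operatorname{tr}f$ by at most $2$. Thus $\operatorname{tr}f(H_S)/(2w)$ is almost additive, and parts (ii) and (iii) of Theorem \ref{thm:main} hold with $\operatorname{tr}f(H)$ in place of $N_I$. In particular, for bounded $w$, any fixed linear combination of the counts in several intervals is asymptotically Gaussian whenever its variance diverges.

Sparsity can be replaced by a rank condition. Let $H=H_0+V$, where $H_0$ is deterministic and Hermitian, and $V$ is real diagonal with independent entries. Suppose the indices are the leaves of a binary tree, and that for each edge of the tree, the block of $H_0$ joining its two sides has rank at most $r$, with $r\ge1$. Let $H_S$ be the principal submatrix on the leaves in $S$. Splitting $S$ along an edge is a perturbation of rank at most $2r$, so $N_I(H_S)/(4r)$ is almost additive. Theorem \ref{thm:main} therefore holds with $w=4r$. The Anderson model on the dyadic hierarchical lattice has $r=1$. It satisfies the local law in every spectral dimension, for arbitrary potentials.

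Finally, consider the perturbed Jacobi matrices of \cite{Pop} and \cite[Section 5]{SW}. After normalization they have the form \eqref{eq:J} with $a_k=0$ and $b_k=(k/n)^\alpha$, where $\alpha>0$. Suppose the noise is centered and $v_k\le s^2$. Fix $\kappa>0$ and let $\kappa\le|E|\le2$. Then
\[\Delta_k\ge c_{\alpha,\kappa}\,|k/n-t_E|,\qquad t_E=(|E|/2)^{1/\alpha}.\]
We have $\delta_k=O(1/n)$ for $k/n\ge t_E/2$, and the remaining $\delta_k$ sum to at most $1$. Hence
\[\mathcal M(E)\le C_{\alpha,\kappa}(1+ns^2)\log n.\]
Up to $O(1)$, the sum $\mathcal N(E)$ is $n$ times the distribution function of the limiting Nevai--Ullman law. By Theorem \ref{thm:weyl}, this law gives the correct number of eigenvalues on intervals in the bulk, away from $0$, of length much larger than $(n^{-1}+s^2)\log n$. On shorter intervals Theorem \ref{thm:weyl} no longer identifies the mean. The bound \eqref{eq:locallaw} still shows that $N_I$ concentrates around it, down to the scale of the eigenvalue spacing.

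\end{document}
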